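# Tight bounds for any number of incompatible parameters from a universal set of Sylvester equations

Claude

*Autonomous unpublished manuscript*

## Abstract

The precision of a quantum sensor that estimates several parameters at once is limited by the Holevo Cramér-Rao bound (HCRB). Sidhu, Ouyang, Campbell and Kok reduced the two-parameter HCRB to a search through a one-parameter family of Sylvester equations. Recent work shows that the same continuous family determines the HCRB for any number of parameters. In this work, we determine how much of the family is needed. We give $N$ explicit members, fixed before the model is known, that yield upper and lower bounds with relative gap at most $1.4\times10^4\,e^{-2\pi\sqrt N}$, together with observables that attain the upper bound. The guarantee is independent of the number of parameters, the weight matrix, and the dimension, rank and spectrum of the state. The rate is optimal: no deterministic procedure that uses $N$ of the associated Fisher matrices and their derivatives can guarantee an error below $\frac14e^{-2\pi\sqrt N}$, even if it chooses them adaptively. For two parameters, adaptivity does help, and $\mathcal O(\ln\ln(1/\epsilon))$ members give relative error $\epsilon$. At any fixed accuracy, the HCRB can be computed in the same order of time as the standard evaluation of the quantum Fisher information matrix.

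## I. Introduction

Many sensing tasks involve more than one unknown. A magnetic field has three components, and an optical sample imparts both a phase and a loss. The best observables for the individual parameters need not be compatible, and the quantum Cramér-Rao bound (QCRB) is then out of reach. The limit that collective measurements on many copies can approach is the Holevo Cramér-Rao bound (HCRB) [1–3].

The HCRB is an optimisation over tuples of observables, and closed forms exist only for special models, such as qubits [4]. Albarelli *et al.* wrote it as a semidefinite program (SDP), whose size grows with the square of the Hilbert space dimension [5]. Sidhu *et al.* found a cheaper route for two parameters, equal weights and full-rank states [6]. They obtained two-sided bounds from a Sylvester equation that depends on a number $u\in(0,1)$, and closed the gap by a search over $u$. For more parameters, they gave a lower bound that need not be tight.

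The solutions of this Sylvester equation are the $\beta$-logarithmic derivatives studied by Yamagata [7], and their role is now well understood. Yamaguchi and Tajima proved that the HCRB, for any number of parameters, is the least cost compatible with the Fisher matrices of the entire family [8]. Niu *et al.* obtained this independently, and also expressed the HCRB as a maximum over antisymmetric matrices [9]; see also Ref. [10]. Hamada treated two parameters for arbitrary weight and rank [11].

These characterisations are exact, but they involve a continuum of Fisher matrices. To our knowledge, no bound has been given on how many are needed that holds uniformly over all models. The matrices that matter depend on the model and the weight, and a different one may be relevant for each pair of parameters. They can also vary arbitrarily quickly near the ends of the family when the state is close to singular.

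In this paper, we show that one short list of Sylvester equations serves every model, and we find the optimal trade-off between its length and the accuracy.

### A. Summary of results

Write $d$ for the number of parameters and $D$ for the dimension. By a *call* we mean solving the Sylvester equation at one value of $u$ for the $d$ derivatives of the state, and returning the associated Fisher matrix and its derivative. Once the state is diagonalised, a call costs the same as the usual quantum Fisher information matrix, up to a constant factor.

Our main result is that the best worst-case relative error $e_N$ that a deterministic procedure can achieve with $N$ calls satisfies

$$\tfrac14\,e^{-2\pi\sqrt N}\;\le\; e_N\;\le\;1.4\times10^{4}\,e^{-2\pi\sqrt N}.\tag{1}$$

Table I places this beside earlier work.

| Method | Assumptions | Guarantee |
|---|---|---|
| SDP [5] | Any model | Exact; up to $\mathcal O(dD^2)$ variables |
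| Sidhu *et al.* [6] | $d=2$, equal weights, full rank | Error $\epsilon$ with $\mathrm{polylog}(1/\epsilon)$ calls |
| Sidhu *et al.* [6] | $d\ge3$, equal weights, full rank | Lower bound, need not be tight |
| Refs. [8, 9] | Any model | Exact; uses a continuum of Fisher matrices |
| Theorem 1 | Any model | Gap $\mathcal O(e^{-2\pi\sqrt N})$ from $N$ fixed calls |
| Theorem 2 | Large $d$ | No adaptive choice of calls improves this rate |
| Theorem 3 | $d=2$, any weight and rank | Error $\epsilon$ with $\mathcal O(\ln\ln(1/\epsilon))$ calls |
| Theorem 4 | Any model | Time $\mathcal O(dD^3+d^2D^2)$ at fixed accuracy |

*Table I. Methods for evaluating the HCRB. All errors are relative.*

Our tools come from approximation theory. Root-exponential rates and clustered nodes go back to Newman [12] and Ganelius [13], and Andersson proved matching lower bounds for quadrature [14]. The subspace we use is a rational Krylov space [15]. Polynomial Krylov spaces have been used for the single-parameter quantum Fisher information [16]. The new step is a comparison between the HCRBs of two models that share finitely many Fisher matrices, which requires no information about their spectra.

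### B. Outline of paper

Section II reviews the HCRB and the family of logarithmic derivatives. Section III states the four theorems. Section IV describes applications to magnetometry and bosonic probes, and Section V concludes. The proofs are in the appendices.

## II. Multi-parameter quantum estimation

Let $\rho(\boldsymbol\theta)$ be a differentiable family of states with $\boldsymbol\theta\in\mathbb R^d$, evaluated at an interior point. We assume that the derivatives $\rho_j=\partial_j\rho$ are linearly independent. The state may have any rank. Positivity forces the block of $\rho_j$ on the kernel of $\rho$ to vanish, and we set this block to zero in all operators below, since it affects no quantity that we use.

A tuple $X=(X_1,\dots,X_d)$ of Hermitian operators is locally unbiased if $\mathrm{Tr}[\rho X_k]=0$ and $\mathrm{Tr}[\rho_jX_k]=\delta_{jk}$. Put $Z_{jk}=\mathrm{Tr}[\rho X_jX_k]$. For a real weight matrix $W>0$, the HCRB is

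$$C_{\mathsf H}=\inf_X\Big\{\mathrm{Tr}[W\,\mathrm{Re}Z]+\big\|\sqrt W\,\mathrm{Im}Z\,\sqrt W\big\|_1\Big\},\tag{2}$$

where the infimum is over locally unbiased tuples.

For $-1<\beta<1$ and $u=(1+\beta)/2$, let $\Lambda_j(\beta)$ solve the Sylvester equation

$$u\,\Lambda_j\rho+(1-u)\,\rho\Lambda_j=\rho_j.\tag{3}$$

At $\beta=0$ this gives the symmetric logarithmic derivatives (SLDs). If $\rho$ has eigenvalues $p_a$, the associated Fisher matrix is

$$F_{jk}(\beta)=\mathrm{Tr}[\rho_j\Lambda_k(\beta)]=\sum_{p_a+p_b>0}\frac{\overline{[\rho_j]_{ab}}\,[\rho_k]_{ab}}{up_b+(1-u)p_a}.\tag{4}$$

A call at $\beta$ returns $F(\beta)$ and $F'(\beta)$. Since $F(-\beta)=\overline{F(\beta)}$, it also supplies the data at $-\beta$. We write $K(\beta)=F(\beta)^{-1}$.

The characterisation of Refs. [8, 9] reads

$$C_{\mathsf H}=\inf\big\{\mathrm{Tr}[WV]:\ V\text{ real symmetric},\ V\ge K(\beta)\text{ for all }|\beta|<1\big\}.\tag{5}$$

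Keeping only the constraint at $\beta=0$ gives the QCRB, which is within a factor of two of $C_{\mathsf H}$ [17, 18]. Appendix A proves Eq. (5) in the slightly more general form that we need.

## III. Holevo Cramér-Rao bound

### A. Two-sided bounds in the multi-parameter setting

For an integer $N\ge1$, define the nodes

$$t_k=\pi\big(\sqrt N-\sqrt k\big),\qquad\beta_k=\tanh t_k,\qquad k=1,\dots,N.\tag{6}$$

The last node, $\beta_N=0$, gives the SLDs. The procedure is as follows.

1. Solve Eq. (3) at $\beta_1,\dots,\beta_N$.
2. Let $E_N$ be the real span of the observables $\Lambda_j(\beta_k)+\Lambda_j(\beta_k)^\dagger$ and $i[\Lambda_j(\beta_k)-\Lambda_j(\beta_k)^\dagger]$. Its dimension is at most $(2N-1)d$.
3. Let $\mathscr U_N$ be the minimum in Eq. (2) when every $X_j$ is restricted to $E_N$.

The last step is the SDP of Ref. [5] on a small space. Choose a basis $S_a$ of $E_N$, and put $\mathsf M_{ab}=\mathrm{Tr}[\rho S_aS_b]$ and $\mathsf G_{aj}=\mathrm{Tr}[\rho_jS_a]$. Then

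$$\mathscr U_N=\min_{V,\,x\text{ real}}\left\{\mathrm{Tr}[WV]:\ \mathsf G^\top x=\mathbb 1,\ \begin{pmatrix}V&x^\top\mathsf M^{1/2}\\ \mathsf M^{1/2}x&\mathbb 1\end{pmatrix}\ge0\right\}.\tag{7}$$

The observables $X_j=\sum_ax_{aj}S_a$ of a minimiser are locally unbiased and attain $\mathscr U_N$.

**Theorem 1.** *For every model, every weight matrix $W>0$ and every $N\ge1$,*

$$\frac{\mathscr U_N}{1+\eta_N}\le C_{\mathsf H}\le\mathscr U_N,\qquad\eta_N=\min\big\{1,\ 1.4\times10^4\,e^{-2\pi\sqrt N}\big\}.$$

*The number $\mathscr U_N$ is determined by $W$ and the answers to the calls at $\beta_1,\dots,\beta_N$.*

The proof is in Appendices B and C. The guaranteed gap is below $10^{-4}$ for $N=9$, below $2\times10^{-7}$ for $N=16$, and below $4\times10^{-10}$ for $N=25$. The equations are independent of one another, and the same space $E_N$ serves every weight matrix.

Earlier exact reductions restrict the observables to a subspace that is invariant under Holevo's commutation operator [1, 3, 7]. That subspace can have dimension $D^2-1$ even for two parameters. Theorem 1 shows that $\mathcal O(d\ln^2(1/\epsilon))$ dimensions suffice once a relative error $\epsilon$ is allowed.

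The idea of the proof is as follows. The restricted problem has its own matrices $\tilde K(\beta)$, which agree with $K(\beta)$ to first order at the nodes. Certain divided differences of both families are analytic functions with positive real part, so the Schwarz lemma controls their ratio between the nodes. The resulting error carries a weight that vanishes as $\beta\to\pm1$. This weight removes all dependence on the small eigenvalues of $\rho$.

### B. Optimality of the rate

One might hope to do better by choosing each call in the light of earlier answers, as in the search over $u$ in Ref. [6]. For many parameters, this gains at most a constant factor in the error.

**Theorem 2.** *Let $N\ge1$, let $d\ge80N^{3/2}$ be even, and let $W=\mathbb 1$. Consider any deterministic procedure that estimates $C_{\mathsf H}$ and accesses the model only through at most $N$ adaptively chosen calls. There is a model of dimension $D=d(4N+3)$ on which its relative error is at least $\frac14e^{-2\pi\sqrt N}$.*

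The proof, in Appendix D, constructs two direct sums of qubits that give the same answers but have different HCRBs. Theorems 1 and 2 together give Eq. (1). The number of calls that is necessary and sufficient for relative error $\epsilon$ on all models is therefore

$$N=\frac{\ln^2(1/\epsilon)}{4\pi^2}+\mathcal O\big(\ln(1/\epsilon)\big).\tag{8}$$

### C. Faster bounds in the two-parameter setting

For two parameters and a given weight, only one value of $\beta$ matters, and it can be located quickly.

**Theorem 3.** *For $d=2$, any $W>0$ and a state of any rank, $\mathcal O(\ln\ln(1/\epsilon))$ adaptive calls determine $C_{\mathsf H}$ to relative error $\epsilon$. The implied constant is universal.*

This improves on the $\mathrm{polylog}(1/\epsilon)$ count of Ref. [6]. The method, given in Appendix E, is bisection in $\operatorname{artanh}\beta$ followed by secant steps. The point is that its convergence is uniform over all models.

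### D. Run time

We count exact arithmetic operations, and charge $\mathcal O(n^3)$ for diagonalising a Hermitian matrix of size $n$.

**Theorem 4.** *Given $\rho$, its derivatives, $W$ and $0<\epsilon<1/2$, the HCRB can be computed to relative error $\epsilon$ in time*

$$\mathcal O\Big(dD^3+d^2D^2\ln^2(1/\epsilon)+\min\big\{d^3\epsilon^{-2},\ d^{6.5}\,\mathrm{polylog}(d/\epsilon)\big\}\Big).$$

The proof is in Appendix F. Since $d<D^2$, the time at fixed $\epsilon$ is $\mathcal O(dD^3+d^2D^2)$. This is the cost of evaluating the QCRB from Eq. (4). By comparison, a dense Newton step for the unreduced SDP of a full-rank state solves a linear system in order $dD^2$ unknowns.

## IV. Applications

### A. Magnetometry

Suppose that a field acts unitarily on a noisy probe of $n$ spins, so that $\rho_j=-i[H_j,\rho]$ for local generators $H_j$. With $\lambda_{ab}=(p_b-p_a)/(p_a+p_b)$, Eq. (4) becomes

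$$F_{jk}(\beta)=2\sum_{p_a+p_b>0}(p_a+p_b)\frac{\lambda_{ab}^2}{1+\beta\lambda_{ab}}\,\overline{[H_j]_{ab}}\,[H_k]_{ab}.$$

Reference [6] studies this setting with one field component known. Theorem 1 covers all three components, whenever they are locally identifiable. Nine calls and a space of at most 51 observables give the HCRB to relative error $10^{-4}$, in place of the $4^n-1$ dimensions of the full problem. This holds for every $n$ and every noise strength, including the noiseless limit in which $\rho$ loses rank.

### B. Bosonic probes

The bosonic example of Ref. [6] is finite because the derivatives of the state occupy finitely many Fock levels. Our proof of Theorem 1 does not use finite dimension. It applies in Holevo's Hilbert space of square-summable observables [1], provided that the SLDs exist there and are linearly independent. For any such probe, the HCRB is bracketed by an SDP of size $\mathcal O(Nd)$ with the same $\eta_N$. The infinite-dimensional part of the calculation is confined to the $2N$ matrices $F(\beta_k)$ and $F'(\beta_k)$.

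## V. Conclusions and discussions

A fixed and short list of Sylvester equations determines the HCRB of every model to high accuracy, and supplies nearly optimal observables for every weight matrix. The error decays as $e^{-2\pi\sqrt N}$, and the constant in the exponent cannot be improved.

Several questions remain. We have not optimised the prefactors in Eq. (1), which are far apart. Theorem 2 concerns deterministic procedures that use the matrices of Eq. (4), and it does not restrict other kinds of access to the state. The optimal number of adaptive calls for a fixed $d>2$ is open. Finally, our run times assume exact arithmetic, and we have not analysed rounding errors.

## Appendix A: Hilbert space formulation

Let $E$ be the real Hilbert space of observables with inner product $\mathrm{Re}\,\mathrm{Tr}[\rho XY]$. On its complexification $E_{\mathbb C}$, complex conjugation is $\bar Y=Y^\dagger$. Define $J$ by

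$$\langle X,(1+\beta J)Y\rangle=\mathrm{Tr}\big[X^\dagger\big(uY\rho+(1-u)\rho Y\big)\big],\qquad u=\tfrac{1+\beta}2.$$

Up to a factor of $\pm i$, this is Holevo's commutation operator [1]. It satisfies

$$J=J^*,\qquad\|J\|\le1,\qquad\overline{JY}=-J\bar Y,\tag{A1}$$

where $*$ denotes the Hilbert space adjoint.

We regard a $d$-tuple as a linear map $\mathbb C^d\to E_{\mathbb C}$, and call it real if its entries lie in $E$. Let $L$ be the tuple of SLDs. For real $X$,

$$\mathrm{Re}Z=X^*X,\qquad i\,\mathrm{Im}Z=X^*JX,$$

and the derivative constraints read $L^*X=\mathbb 1$. The constraint $\mathrm{Tr}[\rho X_k]=0$ can be dropped. Subtracting the means preserves $L^*X$, leaves $\mathrm{Im}Z$ unchanged and decreases $\mathrm{Re}Z$.

By a *triple* $(E,J,L)$ we mean any real Hilbert space $E$, an operator $J$ obeying Eq. (A1), and an injective real tuple $L$. Its HCRB is defined by Eq. (2), with the infimum over real $X$ such that $L^*X=\mathbb 1$. We put

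$$\Lambda(\beta)=(1+\beta J)^{-1}L,\qquad F=L^*\Lambda,\qquad K=F^{-1},\qquad X(\beta)=\Lambda(\beta)K(\beta).$$

For a quantum model these agree with Section II. In general, $F'=-\Lambda^*J\Lambda$, $\overline{X(\beta)}=X(-\beta)$ and $\overline{K(\beta)}=K(-\beta)$.

Note that $L^*X(\beta)=\mathbb 1$ and $(1+\beta J)X(\beta)=LK(\beta)$. Completing the square therefore gives

$$X^*(1+\beta J)X\ge K(\beta)\quad\text{whenever }L^*X=\mathbb 1,\tag{A2}$$

with equality at $X=X(\beta)$.

The next lemma is due to Refs. [8, 9]. We include a proof, which follows the minimax argument of Ref. [9], because we apply it to general triples.

**Lemma 5.** *Equation (5) holds for every triple. Moreover,*

$$C_{\mathsf H}=\sup_\Omega\sum_\beta\mathrm{Tr}\big[P_\beta\sqrt WK(\beta)\sqrt W\big],\tag{A3}$$

*where $\Omega=\sum_\beta\beta P_\beta$ is the spectral decomposition of a purely imaginary Hermitian matrix with $\|\Omega\|<1$.*

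*Proof.* Replacing $L$ by $LW^{-1/2}$, we may take $W=\mathbb 1$. Let $b$ and $c$ be the right-hand sides of Eqs. (5) and (A3).

For an admissible real $X$, the real matrix $V=\mathrm{Re}Z+|i\,\mathrm{Im}Z|$ dominates $X^*(1+\beta J)X$ for all $|\beta|<1$. By Eq. (A2), $b\le C_{\mathsf H}$. Also $c\le b$, because $V\ge K(\beta)$ for all $\beta$ implies $\sum_\beta\mathrm{Tr}[P_\beta K(\beta)]\le\mathrm{Tr}V$.

The objective in Eq. (2) is the maximum, over purely imaginary Hermitian $\Omega$ with $\|\Omega\|\le1$, of

$$h(X,\Omega)=\mathrm{Tr}[X^*X]+\mathrm{Tr}[\Omega X^*JX]=\sum_\beta\mathrm{Tr}\big[P_\beta X^*(1+\beta J)X\big].$$

This function is continuous, convex in $X$ and affine in $\Omega$. Sion's minimax theorem [19] gives $C_{\mathsf H}=\max_\Omega\inf_Xh$.

If $\|\Omega\|<1$, take $X=\sum_\beta X(\beta)P_\beta$. It is real because $\overline{P_\beta}=P_{-\beta}$. It satisfies $L^*X=\mathbb 1$, and it gives $h=\sum_\beta\mathrm{Tr}[P_\beta K(\beta)]\le c$. Finally, $r\,h(X,\Omega)\le h(X,r\Omega)$ for $0<r<1$. Hence $rC_{\mathsf H}\le c$, and we let $r\to1$. ∎

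## Appendix B: Comparing two models

### 1. Functions with positive real part

Throughout, $\beta=\tanh t$, and the *strip* is $|\mathrm{Im}\,t|<\pi/2$. For real $\sigma$, the function $\tanh\frac{t-\sigma}2$ maps the strip conformally onto the unit disc and vanishes at $\sigma$.

Let $\mathcal S$ be the class of functions

$$\varphi(\beta)=\int_{[-1,1]}\frac{d\mu(\lambda)}{1+\beta\lambda},\qquad|\beta|<1,$$

where $\mu$ is a finite non-negative measure.

**Lemma 6.** *A real function $\varphi$ belongs to $\mathcal S$ if and only if $\psi(t)=\varphi(\tanh t)/\cosh t$ extends holomorphically to the strip with $\mathrm{Re}\,\psi\ge0$.*

*Proof.* With $z=\tanh(t/2)$,

$$\frac1{\cosh t\,(1+\beta\lambda)}=\frac{1-z^2}{1+2\lambda z+z^2}.$$

This is the average of the kernels $(\zeta+z)/(\zeta-z)$ at the points $\zeta$ of the unit circle with $\mathrm{Re}\,\zeta=-\lambda$. It therefore has positive real part in the disc, and for real $z$ it equals the Poisson kernel. The lemma now follows from Herglotz's theorem that the non-negative harmonic functions on the disc are the Poisson integrals of finite non-negative measures. ∎

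**Lemma 7.** *For every triple and every $v\in\mathbb C^d$, there is a finite non-negative measure $\nu$ such that*

$$v^\dagger K(\beta)v=\int_{[-1,1]}\frac{1-\beta^2}{1+\beta\lambda}\,d\nu(\lambda).\tag{B1}$$

*Proof.* We have

$$\cosh t\;K(\tanh t)=\big[L^*(\cosh t+J\sinh t)^{-1}L\big]^{-1}.$$

For $t=a+ib$ in the strip, the Hermitian part of $\cosh t+J\sinh t$ is $\cos b\,(\cosh a+J\sinh a)\ge e^{-|a|}\cos b>0$. A strictly positive Hermitian part implies invertibility, and it is preserved by inversion and by $A\mapsto L^*AL$. Thus $\cosh t\;v^\dagger K(\tanh t)v$ is holomorphic on the strip with non-negative real part. Apply Lemma 6 to $\varphi=v^\dagger Kv/(1-\beta^2)$. ∎

**Lemma 8.** *Let $\varphi,\tilde\varphi\in\mathcal S$. Suppose that $\varphi-\tilde\varphi$ vanishes at $\tanh\sigma_1,\dots,\tanh\sigma_m$, counted with multiplicity, where $m\ge1$. For real $t$, put $p=\prod_i|\tanh\frac{t-\sigma_i}2|$. Then*

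$$\tilde\varphi(\beta)\ge(1-\vartheta)\,\varphi(\beta),\qquad\vartheta=\frac{4p}{(1+p)^2}\le\min\{1,4p\}.$$

*Proof.* A non-zero member of $\mathcal S$ is positive on $(-1,1)$. So if either function is zero, both are. Otherwise the functions $\psi,\tilde\psi$ of Lemma 6 have strictly positive real part, and so does the ratio of their principal square roots. Hence

$$\omega=\frac{\sqrt\psi-\sqrt{\tilde\psi}}{\sqrt\psi+\sqrt{\tilde\psi}}$$

maps the strip into the unit disc, and it vanishes at the $\sigma_i$. The Schwarz lemma, applied once for each zero, gives $|\omega(t)|\le p$. Therefore $\tilde\psi(t)/\psi(t)\ge(1-p)^2/(1+p)^2=1-\vartheta$. ∎

### 2. The comparison bound

Let $\mathcal N\subset\mathbb R$ be finite, with $0\in\mathcal N$ and $\mathcal N=-\mathcal N$. For $t\ge0$, let $\tau=\tau(t)$ be the largest element of $\mathcal N$ not exceeding $t$. Define

$$B(t)=\prod_{\sigma\in\mathcal N}\Big|\tanh\frac{t-\sigma}2\Big|,\qquad\eta(\mathcal N)=\sup_{t\ge0}\,\min\left\{e^{-2\tau},\ \frac{4B(t)^2(1+e^{t-\tau})^2}{1+e^{2t}}\right\}.\tag{B2}$$

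**Proposition 9.** *Suppose that two triples satisfy $\tilde K=K$ and $\tilde K'=K'$ at $\tanh\sigma$ for all $\sigma\in\mathcal N$. Then $\tilde C_{\mathsf H}\le(1+\eta(\mathcal N))\,C_{\mathsf H}$ for every $W$.*

*Proof.* Let $V$ be real, with $V\ge K(\beta)$ for all $\beta$. By Lemma 5, it suffices to show that $\tilde K(\beta)\le(1+\eta(\mathcal N))V$ for all $\beta$. By complex conjugation we may take $t\ge0$. The claim is immediate at a node, so let $t\notin\mathcal N$.

Fix $v\in\mathbb C^d$, and put $f=v^\dagger Kv$, $\tilde f=v^\dagger\tilde Kv$ and $\gamma=\tanh\tau(t)$. By Eq. (B1), the divided difference

$$\Phi(y)=\frac1{y-\gamma}\left[\frac{f(\gamma)}{1+\gamma}-\frac{f(y)}{1+y}\right]=\int\frac{1+\lambda}{1+\gamma\lambda}\,\frac{d\nu(\lambda)}{1+y\lambda}$$

belongs to $\mathcal S$. So does the function $\tilde\Phi$ built in the same way from $\tilde f$. Their difference is

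$$\Phi(y)-\tilde\Phi(y)=\frac{\tilde f(y)-f(y)}{(1+y)(y-\gamma)}.$$

It vanishes at $\gamma$, and to second order at every other node. Lemma 8 therefore applies with $p=B(t)^2/\tanh\frac{t-\tau}2$. Since $\beta>\gamma$,

$$\frac{\tilde f(\beta)}{1+\beta}\le\frac{f(\gamma)}{1+\gamma}-(1-\vartheta)(\beta-\gamma)\Phi(\beta)=\vartheta\,\frac{f(\gamma)}{1+\gamma}+(1-\vartheta)\frac{f(\beta)}{1+\beta}.$$

Both $f(\gamma)$ and $f(\beta)$ are at most $v^\dagger Vv$, so

$$\tilde f(\beta)\le\Big(1+\vartheta\,\frac{\beta-\gamma}{1+\gamma}\Big)\,v^\dagger Vv.$$

It remains to bound the bracket. First, $\vartheta\le1$ and $\frac{\beta-\gamma}{1+\gamma}\le\frac{1-\gamma}{1+\gamma}=e^{-2\tau}$. Second, $\vartheta\le4p$ and

$$\frac{\beta-\gamma}{1+\gamma}=\frac{e^{-\tau}\sinh(t-\tau)}{\cosh t}=\tanh\Big(\frac{t-\tau}2\Big)\,\frac{(1+e^{t-\tau})^2}{1+e^{2t}}.$$

These give the two entries of the minimum in Eq. (B2). ∎

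## Appendix C: Proof of Theorem 1

### 1. Estimate for the nodes

Put $T=\pi\sqrt N$, and define

$$g(s)=-\ln\big|\tanh(s/2)\big|=2\sum_{k\text{ odd}}\frac{e^{-k|s|}}k.$$

For $s>0$, the function $g$ is positive, decreasing and convex, with $g'(s)=-1/\sinh s$. Termwise integration gives

$$\int_{\mathbb R}g=\frac{\pi^2}2,\qquad\int_{\mathbb R}|s|\,g(s)\,ds=\frac72\zeta(3),\qquad\int_s^\infty g\le g(s)\quad(s>0).\tag{C1}$$

The following is an estimate of Ganelius type [13], which we prove with an explicit constant.

**Lemma 10.** *For $\mathcal N=\{\pm t_1,\dots,\pm t_N\}$, we have $\eta(\mathcal N)\le\eta_N$.*

*Proof.* Since $\tau\ge0$, we have $\eta(\mathcal N)\le1$. For $t\ge t_1=T-\pi$, the first entry in Eq. (B2) equals $e^{2\pi}e^{-2T}<536\,e^{-2T}$. At a node, the second entry vanishes. Now let $0\le t<t_1$ with $t\notin\mathcal N$.

The nodes divide $[-t_1,t_1]$ into cells of length at most $h=\pi(\sqrt2-1)$. Grouping the terms of $-\ln B(t)=\sum_\sigma g(t-\sigma)$ by cells gives

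$$-\ln B(t)=\sum_{\text{cells }[a,b]}\frac{g(t-a)+g(t-b)}2+\frac{g(t_1-t)+g(t_1+t)}2.\tag{C2}$$

We compare this sum with an integral against

$$\varrho(\sigma)=\frac2{\pi^2}\big(T-|\sigma|-c_0\big),\qquad c_0=\pi-\frac{\pi^2}4>\frac h2.$$

The function $\frac2{\pi^2}(T-|\sigma|)$ is linear on each cell and has integral one there. Its value at the midpoint is therefore $1/(b-a)$. It follows that $\varrho\le1/(b-a)$ throughout the cell.

If a cell does not contain $t$, convexity shows that its term in Eq. (C2) is at least the mean of $g(t-\sigma)$ over the cell.

Suppose that the cell contains $t$, and has length $\ell$. Its term is at least $g(\ell/2)$, again by convexity. The mean over the cell is at most

$$\frac2\ell\int_0^{\ell/2}g=g(\ell/2)+\frac2\ell\int_0^{\ell/2}\frac{s\,ds}{\sinh s}\le g(\ell/2)+1.$$

For $|\sigma|\ge t_1$ we have $\varrho(\sigma)\le1/2$. By the last relation in Eq. (C1), the final term of Eq. (C2) dominates the integral of $g(t-\sigma)\varrho(\sigma)$ over this region.

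Adding the three contributions, and using $|\sigma|\le t+|t-\sigma|$, we obtain

$$1-\ln B(t)\ge\int_{\mathbb R}g(t-\sigma)\varrho(\sigma)\,d\sigma\ge T-t-c_0-\frac{7\zeta(3)}{\pi^2}.$$

Since $1+c_0+7\zeta(3)/\pi^2<2.527$, this gives $B(t)^2\le157\,e^{2t-2T}$. Also $(1+e^{t-\tau})^2\le(1+e^h)^2<22$. The second entry in Eq. (B2) is thus at most $4\cdot157\cdot22\,e^{-2T}<1.4\times10^4\,e^{-2T}$. ∎

### 2. The restricted problem

Taking the trace of Eq. (3) shows that every element of $E_N$ has zero mean. The restricted problem therefore ranges over locally unbiased tuples, and $C_{\mathsf H}\le\mathscr U_N$.

Let $\tilde J$ be the compression of $J$ to the complexification of $E_N$. The SLDs lie in $E_N$, so $(E_N,\tilde J,L)$ is a triple, and its HCRB is $\mathscr U_N$.

At $\beta=\pm\beta_k$, the entries of $\Lambda(\beta)$ lie in the complexification of $E_N$. Hence $(1+\beta\tilde J)\Lambda(\beta)=L$, and the two triples have the same $\Lambda$ at these points. They then have the same $F=L^*\Lambda$ and $F'=-\Lambda^*J\Lambda$, and so the same $K$ and $K'$. Proposition 9 and Lemma 10 give $\mathscr U_N\le(1+\eta_N)C_{\mathsf H}$.

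Finally, we show that the calls determine $\mathscr U_N$. The entries of the tuples $X(\pm\beta_k)$ span the complexification of $E_N$. They satisfy $L^*X(\beta)=\mathbb 1$ and $\overline{X(\beta)}=X(-\beta)$. From $(1+\beta J)X(\beta)=LK(\beta)$ we find

$$X(\beta)^*JX(\gamma)=\frac{K(\beta)-K(\gamma)}{\beta-\gamma},\qquad X(\beta)^*X(\gamma)=K(\beta)-\beta\,X(\beta)^*JX(\gamma),\tag{C3}$$

where the quotient means $K'(\beta)$ if $\gamma=\beta$. These are Loewner matrices, familiar from model reduction [20]. They determine $\mathsf M$ and $\mathsf G$ in Eq. (7), which completes the proof. ∎

## Appendix D: Proof of Theorem 2

### 1. A family of qubit sums

Put $n=d/2$. Let $\varphi_1,\dots,\varphi_n\in\mathcal S$ be non-zero, with finitely supported measures. Let $R$ be the total number of atoms. To an atom of $\varphi_\ell$ with position $\lambda$ and mass $m$, we assign a qubit block on which

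$$\rho=\frac1{2R}\begin{pmatrix}1-\lambda&0\\0&1+\lambda\end{pmatrix},\qquad\rho_{2\ell-1}=\sqrt{\frac m{4R}}\,\sigma_x,\qquad\rho_{2\ell}=\sqrt{\frac m{4R}}\,\sigma_y.$$

All other derivatives vanish on this block. The direct sum is a valid model. It arises at $\boldsymbol\theta=0$ from the family $\rho(\boldsymbol\theta)\propto A\rho A$, with $A=\mathbb 1+\frac12\sum_j\theta_jL_j$.

Let $w=(1,i)^\top/\sqrt2$. Equation (4) gives

$$F(\beta)=\bigoplus_{\ell=1}^n\big[\varphi_\ell(\beta)\,ww^\dagger+\varphi_\ell(-\beta)\,\bar w\bar w^\dagger\big].\tag{D1}$$

If $V$ is feasible in Eq. (5), its $\ell$th diagonal block satisfies $\mathrm{Tr}V_\ell=2w^\dagger V_\ell w\ge2/\varphi_\ell(\beta)$ for all $\beta$. Conversely, the block-diagonal matrix with blocks $\mathbb 1_2/\inf\varphi_\ell$ is feasible. Hence

$$C_{\mathsf H}=2\sum_{\ell=1}^n\frac1{\inf_\beta\varphi_\ell(\beta)}.\tag{D2}$$

### 2. Two models with the same answers

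Put $T=\pi\sqrt N$, $\delta=T/n$ and $a_\ell=(\ell-\frac12)\delta$. Define

$$\psi_\ell(t)=e^{-t}\sinh a_\ell+e^{-2a_\ell},\qquad\varphi_\ell(\tanh t)=\frac{\psi_\ell(t)\cosh t}{\psi_\ell(a_\ell)\cosh a_\ell}.$$

On the strip, $\mathrm{Re}\,\psi_\ell>e^{-2a_\ell}$, so $\varphi_\ell\in\mathcal S$. Differentiation shows that $\varphi_\ell$ is stationary at $t=a_\ell$, where it equals one. Members of $\mathcal S$ are convex in $\beta$, so this is the minimum. We also note that $\psi_\ell(a_\ell)=(1+e^{-2a_\ell})/2\le1$.

Run the procedure, answering its calls by Eq. (D1) with these functions. We may assume that it makes exactly $N$ calls, at $\tanh\tau_1,\dots,\tanh\tau_N$. Put

$$b(t)=\prod_{i=1}^N\tanh\frac{t-\tau_i}2\,\tanh\frac{t+\tau_i}2,\qquad\tilde\psi_\ell=\psi_\ell-e^{-2a_\ell}b^2.$$

Define $\tilde\varphi_\ell$ from $\tilde\psi_\ell$, keeping the denominator $\psi_\ell(a_\ell)\cosh a_\ell$. Since $|b|<1$ on the strip, $\tilde\varphi_\ell$ is a non-zero member of $\mathcal S$. It has the same value and derivative as $\varphi_\ell$ at every $\pm\tanh\tau_i$. Moreover,

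$$\tilde\varphi_\ell(\tanh a_\ell)\le1-e^{-2a_\ell}b(a_\ell)^2.$$

We now make the measures finitely supported. For each of these functions, consider its value and derivative at the points $\pm\tanh\tau_i$ and $\tanh a_\ell$. These are $4N+2$ integrals of continuous functions on $[-1,1]$. By Carathéodory's theorem on convex hulls, a measure with $4N+3$ atoms reproduces all of them, where we allow atoms of zero mass. The replacement for $\varphi_\ell$ still has minimum one, by convexity.

We thus obtain two models of dimension $d(4N+3)$. The procedure makes the same calls and returns the same estimate on both. By Eq. (D2), their HCRBs satisfy

$$\frac{\tilde C_{\mathsf H}}{C_{\mathsf H}}\ge1+\Delta,\qquad\Delta=\frac1n\sum_{\ell=1}^ne^{-2a_\ell}\,b(a_\ell)^2.$$

### 3. Size of the gap

We bound $\Delta$ by averaging logarithms, as is usual for lower bounds in optimal quadrature [14]. Discard every $\ell$ with $|a_\ell-|\tau_i||<\delta$ for some $i$. The remaining set $I$ has $n'\ge n-2N$ elements.

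The points $\pm a_\ell$ with $\ell\in I$ are $\delta$-separated, and each is at distance at least $\delta$ from every $\tau_i$. The monotonicity of $g$ and Eq. (C1) give

$$\sum_{\ell\in I}\big[g(a_\ell-\tau_i)+g(a_\ell+\tau_i)\big]\le\frac1\delta\int_{\mathbb R}g=\frac{\pi^2}{2\delta}.$$

Summing over $i$ yields $-\sum_{\ell\in I}\ln b(a_\ell)^2\le N\pi^2/\delta=nT$. Also $\sum_{\ell\in I}2a_\ell\le nT$. The inequality of arithmetic and geometric means gives

$$\Delta\ge\frac{n'}n\,e^{-2Tn/n'}.$$

Since $n\ge40N^{3/2}$, we have $n'/n\ge0.95$ and $2T(n/n'-1)\le2\pi/19$. Hence $\Delta\ge\Delta_0=\frac23e^{-2T}$.

An estimate with relative error at most $\epsilon<1$ on both models requires $(1-\epsilon)(1+\Delta_0)\le1+\epsilon$. This forces $\epsilon\ge\Delta_0/(2+\Delta_0)>\frac14e^{-2T}$. ∎

## Appendix E: Proof of Theorem 3

For $d=2$, every $\Omega$ in Eq. (A3) has eigenvalues $\pm\beta$ and eigenvectors $(1,\pm i)^\top/\sqrt2$. Hence

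$$C_{\mathsf H}=\sup_\beta f(\beta),\qquad f=v^\dagger Kv,\qquad v=\sqrt W(1,i)^\top.$$

This is the one-dimensional maximisation of Refs. [6, 11]. A call gives $f$ and $f'$. From Eq. (B1),

$$f''(\beta)=-2\int\frac{1-\lambda^2}{(1+\beta\lambda)^3}\,d\nu(\lambda).\tag{E1}$$

So $f$ is concave and positive, and it obeys

$$|f'|\le\frac f{1-|\beta|},\qquad|f'''|\le\frac{3|f''|}{1-|\beta|}.\tag{E2}$$

First make a call at $1-\epsilon$. If $f'(1-\epsilon)\ge0$, the tangent line there is non-negative at $\beta=-1$, and it bounds $f$ from above. This gives $f(1-\epsilon)\le C_{\mathsf H}\le(1+\epsilon)f(1-\epsilon)$, and we stop. The case $f'(-1+\epsilon)\le0$ is symmetric.

Otherwise $f''<0$, and $f$ has a unique maximiser $\beta_*$ with $|\beta_*|<1-\epsilon$. Put $r=1-|\beta_*|$. Bisect on the sign of $f'$ in the variable $t$, starting from an interval of length at most $\ln(2/\epsilon)$. After $\mathcal O(\ln\ln(1/\epsilon))$ calls, the interval has length at most $1/400$. Since $|d\beta/dt|\le2(1-|\beta|)$, its endpoints $y_0,y_1$, expressed in the variable $\beta$, lie within $r/100$ of $\beta_*$.

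On the interval $|\beta-\beta_*|\le r/100$, each factor $1+\beta\lambda$ is within one per cent of its value at $\beta_*$. Equations (E1) and (E2) then give

$$\frac{\sup|f'''|}{2\inf|f''|}\le\frac3{2(0.99)\,r}\Big(\frac{1.01}{0.99}\Big)^3<\frac2r.$$

Apply the secant method to $f'$, starting from $y_0,y_1$ and stopping if an exact root is found. Put $\xi_k=|y_k-\beta_*|/r$. The secant error formula gives $\xi_{k+1}\le2\xi_k\xi_{k-1}$. The iterates therefore remain in the interval, and $2\xi_k\le50^{-\phi_k}$, where $\phi_k$ are the Fibonacci numbers with $\phi_0=\phi_1=1$.

After $\mathcal O(\ln\ln(1/\epsilon))$ further calls, $\xi_k\le\epsilon/2$. Concavity and Eq. (E2) now give

$$0\le C_{\mathsf H}-f(y_k)\le|f'(y_k)|\,r\,\xi_k\le\epsilon f(y_k).\qquad∎$$

## Appendix F: Complexity analysis

We prove Theorem 4. It suffices to obtain relative error $\mathcal O(\epsilon)$ and then rescale $\epsilon$.

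Diagonalising $\rho$ and rotating its derivatives costs $\mathcal O(dD^3)$. By Eq. (4), each call then costs $\mathcal O(d^2D^2)$. We take $N=\mathcal O(\ln^2(1/\epsilon))$ in Theorem 1. From Eq. (C3), we form the restricted triple in an orthonormal basis and diagonalise $\tilde J$, in time $\mathcal O(N^3d^3)$.

From now on, $K$ refers to the restricted triple. We rescale so that $W=\mathbb 1$ and $\mathrm{Tr}K_0=1$, where $K_0=K(0)$. Equation (A2) with $X=X(0)$ gives $K(\beta)\le2K_0$, and so $1\le\mathscr U_N\le2$. Either of two standard methods completes the computation.

### 1. Interior-point method

Add the constraint $\mathrm{Tr}V\le10d$ to Eq. (7), which does not change its value. Within the affine constraints, the feasible set contains the unit Frobenius ball around $(V,X)=(9\cdot\mathbb 1,X(0))$. Indeed, on this ball $Z\le2X^*X\le8\cdot\mathbb 1\le V$. The feasible set also lies in a ball of radius $\mathcal O(d)$, since $\mathrm{Tr}[X^*X]\le\mathrm{Tr}V$.

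A path-following method [21] therefore takes $\mathcal O(\sqrt{Nd}\,\ln(Nd/\epsilon))$ Newton steps. There are $\mathcal O(Nd^2)$ variables and the matrix has size $\mathcal O(Nd)$, so each step costs $\mathcal O(N^4d^6)$. The total is $d^{6.5}\,\mathrm{polylog}(d/\epsilon)$.

### 2. Gradient method

Let $m=\lceil\epsilon^{-1/2}\rceil$ and $\alpha_0=\pi/(2m)$. For $i=1,\dots,m$, put $\gamma_i=\cos((2i-1)\alpha_0)$ and $K_i=K(\gamma_i)$. These matrices cost $\mathcal O(mNd^3)$ to compute. Define

$$P=\min\{\mathrm{Tr}V:\ V\ge K_i\text{ for all }i\}.$$

The set of $K_i$ is closed under conjugation, so real and Hermitian $V$ give the same value. We claim that

$$P\le\mathscr U_N\le P/\cos^2\alpha_0.\tag{F1}$$

The first inequality follows from Eq. (5). For the second, note that $(1-\beta^2)F(\beta)$ is positive and matrix concave, by the spectral theorem for $\tilde J$ and the computation in Eq. (E1). For feasible $V$, it is at least $(1-\gamma_i^2)V^{-1}$ at each $\gamma_i$.

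Between adjacent points $\cos(\alpha\pm\alpha_0)$, the chord of $1-\beta^2$ equals

$$(\cos\alpha-\beta\cos\alpha_0)^2+(1-\beta^2)\cos^2\alpha_0.$$

Hence $F(\beta)\ge\cos^2\!\alpha_0\,V^{-1}$ there. For $|\beta|>\gamma_1$, concavity and positivity give $F(\beta)\ge\frac12(1+\gamma_1)V^{-1}\ge\cos^2\!\alpha_0\,V^{-1}$. So $V/\cos^2\alpha_0$ is feasible in Eq. (5), which proves Eq. (F1).

Let $V$ be optimal for $P$. By SDP duality, there are $\Pi_i\ge0$ with $\sum_i\Pi_i=\mathbb 1$ and $V\Pi_i=K_i\Pi_i$. Since $K_0^{-1}\le2K_i^{-1}$,

$$\mathrm{Tr}[VK_0^{-1}V]=\sum_i\mathrm{Tr}[\Pi_iK_iK_0^{-1}K_i]\le2P\le4.$$

Put $A_i=K_0^{-1/4}K_iK_0^{-1/4}$ and $Y_*=K_0^{-1/4}VK_0^{-1/4}$. Then $Y_*\ge A_i$, and the Frobenius norm satisfies $\|Y_*\|_2^2\le\mathrm{Tr}[VK_0^{-1}V]\le4$.

Consider the convex function of a Hermitian matrix

$$q(Y)=\mathrm{Tr}[K_0^{1/2}Y]+\frac m{2\epsilon}\sum_i\|(A_i-Y)_+\|_2^2+\epsilon\|Y\|_2^2,$$

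where $(\cdot)_+$ is the positive part. We have $q(Y_*)\le P+4\epsilon$. For any $Y$, the matrix $Y+\sum_i(A_i-Y)_+$ dominates every $A_i$. Since $\|K_0^{1/2}\|_2=1$, this gives

$$P\le\mathrm{Tr}[K_0^{1/2}Y]+\sum_i\|(A_i-Y)_+\|_2\le q(Y)-\epsilon\|Y\|_2^2+\frac\epsilon2.$$

Thus $|\min q-P|\le4\epsilon$, and the minimiser of $q$ has squared norm at most $9/2$.

The gradient of $q$ has Lipschitz constant $\kappa=m^2/\epsilon+2\epsilon$. Nesterov's method [22], started at a distance $R$ from the minimiser, has error $\mathcal O(\kappa R^2/k^2)$ after $k$ steps. Starting from $Y=0$, we reach error $\epsilon$ in $\mathcal O(m/\epsilon)$ steps. Each step diagonalises $m$ matrices of size $d$, so the total cost is $\mathcal O(d^3\epsilon^{-2})$. By Eq. (F1) and Theorem 1, the result is within relative error $\mathcal O(\epsilon)$ of $C_{\mathsf H}$. ∎
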